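\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}
\title{Network Coding Capacities Beyond the Halting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which real numbers are capacities of finite noiseless networks in two settings: ordinary network coding with a prescribed error exponent, and zero-error network coding with some fixed-size messages and edges. In both settings, the capacities are exactly the upper limits of computable sequences of nonnegative rationals. Hence there is a network whose capacity cannot be computed even with an oracle for the halting problem. No computable multi-letter expression converges to this capacity, and the best rate at a given block length has no limit. Approximating the capacity to within an absolute constant is $\Pi_2$-hard, which is a strong form of a conjecture of Li. The proof shows that every code of high rate contains a finite model of a given first-order sentence, and lets that model regulate the rate of the code.
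\end{abstract}

\section{Introduction}

The basic quantity in network coding \cite{ahlswede} is the capacity, the best rate that can be approached over large alphabets. Whether it can be found by an algorithm has long been asked \cite{cannons}. The first undecidability results for general codes concerned the related question of solvability, where messages and edges have exactly the same alphabet. Li \cite{li21} proved that solvability is undecidable if some messages and edges may have fixed sizes, and later removed the fixed sizes \cite{li23}; see also K\"uhne and Yashfe \cite{ky}. These proofs rely on exact counting, and fail when the edges are slightly larger than necessary. Li \cite{li21} conjectured that it is also undecidable whether the asymptotic capacity of a partially fixed-size network is at least $1$.

There has since been much progress on exact threshold questions of this kind. Yashfe \cite{yashfe} proved that membership in the almost-entropic region, which is tied to asymptotic solvability \cite{chan}, is undecidable. Chen proved that it is undecidable whether a linear information inequality is valid, or whether a given index code can be improved \cite{chen1}, and described the closed linear images of the almost-entropic region \cite{chen2}. These reductions provide no computable gap between the capacities of positive and negative instances. They do not say which numbers are capacities.

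More is known for noisy systems. Elkouss and P\'erez-Garc\'{\i}a \cite{elkouss} showed that the capacity of a finite-state channel cannot be approximated. Using $\mathrm{MIP}^*=\mathrm{RE}$, Wydaeghe \cite{wydaeghe} showed that the capacities of Gaussian relay networks are exactly the limits of computable \emph{nondecreasing} sequences of nonnegative rationals; that paper also surveys similar results for discrete and quantum channels. Such a capacity still has a multi-letter expression, although its speed of convergence cannot be bounded.

In this paper, we show that noiseless networks can behave worse. We consider the capacity defined by Li, and also the capacity of an ordinary network when the error probability must be at most $2^{-En}$ at block length $n$. The latter is the $E$-capacity \cite{haroutunian}, the inverse of the reliability function. For both, we prove that the possible values are exactly the upper limits of computable sequences. Thus the only restriction on the capacity is the one evident from its definition. In particular, it need not be the limit of any computable sequence.

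The proof has three parts. The first is a small network, the \emph{chord gate}, which can exceed a certain rate only by failing on some inputs. It combines the example of a line and a parabola due to Kaced and Romashchenko \cite{kr} with the resampling argument of Kaced, Romashchenko and Vereshchagin \cite{krv}. We use the forced existence of a failure as an existential quantifier. The second part is a way to store truth values. With fixed sizes we use the switches of \cite{li21}. In an ordinary network a switch can be fractional, and we use the error exponent to prove that it cannot be divided finely. The third part is a \emph{meter}, through which a finite model of a sentence sets the exact rate of the code.

We make no claim about the zero-error or vanishing-error capacity of an ordinary network. Codes for these two criteria can be concatenated, so those capacities are lower semicomputable and cannot behave in this way.

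\subsection*{Notations}

We write $[n]=\{1,\ldots,n\}$. Logarithms are to base $2$. A real number is \emph{$\Pi_2$} if it is the upper limit of a computable sequence of rationals. Equivalently, it is the infimum of a sequence of rationals computable with an oracle for the halting problem \cite{zw}.

\section{Problem Formulation}

We use the model of \cite{li21}. A network is a finite directed acyclic graph with independent uniform messages. Each node has access to some messages, and sends on each outgoing edge an arbitrary function of these and of its incoming signals. Each node must decode some messages from its incoming signals. A message has either a fixed alphabet size or the default size $k_1$. An edge has either a fixed size or the default size $k_2$. The network is \emph{ordinary} if it has no fixed sizes. We assume that some default-size message is demanded.

We consider two meanings of the statement that $(k_1,k_2)$ is \emph{feasible}.
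\begin{itemize}
\item For a partially fixed-size network: some coding scheme makes no errors.
\item For an ordinary network with an integer \emph{error exponent} $E\ge1$: in some coding scheme, the probability that any node errs is at most $k_2^{-E}$.
\end{itemize}
Feasibility is preserved when $k_1$ decreases, by restricting the messages to random subsets. Let $k_1^*(k_2)$ be the largest feasible $k_1$, or $1$ if there is none. The \emph{capacity} is
\begin{equation}
\limsup_{k_2\to\infty}\frac{\log k_1^*(k_2)}{\log k_2}.\label{eq:cap}
\end{equation}

\begin{thm}\label{thm:range}
For a real number $\alpha\ge0$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is $\Pi_2$.
\item $\alpha$ is the capacity of an ordinary network with some error exponent.
\item $\alpha$ is the capacity of a partially fixed-size network.
\end{enumerate}
In the last statement, the fixed sizes $2$ and $3$ suffice.
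\end{thm}

\begin{thm}\label{thm:gap}
There is an absolute constant $\epsilon_0>0$ such that, in each of the two settings, it is $\Pi_2$-hard to distinguish instances of capacity $1$ from instances of capacity $1-\epsilon_0$.
\end{thm}

\begin{cor}\label{cor:single}
In each setting there is a network whose capacity is not the limit of any computable sequence. For this network, the ratio in \eqref{eq:cap} does not converge.
\end{cor}

All three follow from one construction.

\begin{prop}\label{prop:main}
Let $N_0=2000$. There is a rational $\epsilon_0\in(0,1/320)$ with the following property. Given a function $r:\{1,2,\ldots\}\to[1-\epsilon_0,1]\cap\mathbb{Q}$, with $r(t)$ computable in time polynomial in $t$, one can construct an instance of either setting such that:
\begin{enumerate}
\item[(a)] For all large $t$, the pair $(2^{\lfloor r(t)t\rfloor},2^t)$ is feasible. In the ordinary setting, the error probability is $o(2^{-Et})$.
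\item[(b)] If $(k_1,k_2)$ is feasible, $k_2$ is large and $k_2^{1-\epsilon_0}\le k_1\le k_2$, then there are $t_1,\ldots,t_N$ with $N\le N_0$ such that $t=\sum_\nu t_\nu$ and $m=\sum_\nu r(t_\nu)t_\nu$ satisfy $t\le\log k_2+O(1)$ and
\begin{equation}
320(\log k_1-m)\le319(\log k_2-t)+O(1).\label{eq:main}
\end{equation}
\end{enumerate}
The terms $O(1)$ depend only on the network.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:range} and \ref{thm:gap} and Corollary \ref{cor:single}]
A demanded message has at most twice as many values as the signals entering its decoder. So $k_1^*(k_2)$ can be computed by exhaustive search, and every capacity is $\Pi_2$.

Next take the network of Proposition \ref{prop:main}, and add a message that must cross a single edge, which ensures $k_1\le2k_2$. Let $\rho=\limsup r(t)$. By (a), the capacity is at least $\rho$. For each $\eta>0$ we have $m\le(\rho+\eta)t+O_\eta(1)$ in (b). Since $\rho>319/320$, \eqref{eq:main} gives $\log k_1\le(\rho+\eta)\log k_2+O_\eta(1)$. Hence the capacity is exactly $\rho$.

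Let $\alpha=\limsup q_i>0$. Choose positive integers $a,b$ with $a\alpha/b\in(1-\epsilon_0,1)$. Clip the numbers $aq_i/b$ to $[1-\epsilon_0,1]$, and let $r(t)$ be the last one produced within $t$ steps of computation, or $1$ if there is none. The resulting network has capacity $a\alpha/b$. Replace each default-size message by $a$ messages, each default-size edge by $b$ parallel paths, and $E$ by $bE$. Then $(k_1,k_2)$ is feasible for the new network exactly when $(k_1^a,k_2^b)$ is feasible for the old one. Rounding $t$ up to a multiple of $b$ in (a) is harmless, so the new capacity is $\alpha$. A message that cannot reach its decoder gives $\alpha=0$. This proves Theorem \ref{thm:range}.

The set $\mathrm{INF}$ of programs that print infinitely often is $\Pi_2$-complete. For Theorem \ref{thm:gap}, let $r(t)=1$ if the given program prints at step $t$, and $r(t)=1-\epsilon_0$ otherwise. For the corollary, take $\alpha=\sum_{e\in\mathrm{INF}}4^{-e}$, which is $\Pi_2$. If it were the limit of a computable sequence, an oracle for the halting problem would compute it, and would therefore decide $\mathrm{INF}$.
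\end{proof}

\section{Gates and Checkers}

This section describes the components common to both settings. Table \ref{tab:parts} shows how they will be used.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Role & Partially fixed-size network & Ordinary network\\
\hline\hline
Element of a model & Register & Register\\
\hline
Truth value & Binary switch & Large switch with a gap checker\\
\hline
Existential quantifier & Chord gate with a mode & Chord gates with bypasses\\
\hline
Control of the rate & Meter on one chord gate & Meter on small and large chord gates\\
\hline
\end{tabular}
\smallskip
\caption{\label{tab:parts}The components of the two constructions.}
\end{table}

We specify a network by its \emph{items} and \emph{demands}. An item is a message or a signal. A signal is a function of a list of earlier items, called its \emph{view}. A demand $(\cdots)\to M$ asks that the message $M$ be decoded from the listed items. An item of \emph{length} $\ell$ consists of $\ell$ \emph{units}, each of size $k_1$ for a message and $k_2$ for a signal.

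To obtain a graph, send each unit signal over one edge from its encoder to a broadcast node, give each message a broadcast node, and join each broadcast node to every node that uses the item. Fixed-size items are treated likewise with fixed-size edges. Every scheme for the graph gives a scheme for the specification, and the converse holds when $k_1\le k_2$.

The schemes that prove Proposition \ref{prop:main}(a) are called \emph{intended}. They are described with all units of size $k=2^t$, and the messages are restricted afterwards.

\subsection{Chord Gate}\label{sec:chord}

The chord gate of \emph{scale} $u$ has a message $W$ of length $80u$, messages $X,Y,R,S$ of length $40u$ each, and four signals:
\[
\begin{array}{c|cccc}
\text{signal}&A&B&D&P\\\hline
\text{view}&W,X,R&W,Y,S&W,X,Y&X,Y\\
\text{length}&42u&40u&80u&77u
\end{array}
\]
Its \emph{side demands} are
\[
(D,P)\to W,\quad(W,X,D)\to Y,\quad(W,Y,D)\to X,\quad(X,D,A)\to R,\quad(Y,D,B)\to S,
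\]
and its \emph{critical demand} is $(X,Y,R,S,A,B)\to W$. The values of $W$ consistent with a value of $(X,Y,R,S,A,B)$ form a \emph{list}. The nodes of a gate will often see further items; in the next lemma these are held fixed.

\begin{lem}\label{lem:chord}
Let $W,X,Y,R,S$ be independent, with arbitrary distributions. Suppose that, on the product of their supports, the side demands hold and every list has at most $\Lambda$ elements. Then
\begin{equation}
2H(W)+H(X)+H(Y)+H(R)+H(S)\le2H(D)+H(P)+H(A)+H(B)+\log\Lambda.\label{eq:chord}
\end{equation}
\end{lem}

The left side counts $320u$ units and the right side counts $319u$.

\begin{proof}
Given $(W,D)$, draw a copy $(Y',S')$ of $(Y,S)$ independently of $(X,R)$. Put $\xi=(X,R,A)$, $\zeta=(Y,S,B)$ and $\zeta'=(Y',S',B(W,Y',S'))$. The tuple $(W,X,Y',R,S')$ lies in the product of the supports, so $H(W|\xi,\zeta')\le\log\Lambda$. Since $\xi$ and $\zeta'$ are independent given $(W,D)$,
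\[
H(W|D)-\log\Lambda\le I(W;\xi,\zeta'|D)\le I(W;\xi|D)+I(W;\zeta|D).
\]
Therefore $H(W|\xi,D)+H(W|\zeta,D)\le H(W|D)+\log\Lambda\le H(P)+\log\Lambda$. As $R$ is independent of $(W,X,D)$, the side demands give
\begin{align*}
H(W|X,R,D)&=H(W,Y|X,D)\ge H(W)+H(Y)-H(D),\\
H(A|X,R,D)&=H(A|X,D)-H(R)\le H(A)-H(R).
\end{align*}
Subtracting, $H(W|\xi,D)\ge H(W)+H(Y)+H(R)-H(D)-H(A)$. Adding the symmetric bound for $\zeta$ proves the lemma.
\end{proof}

Rate $1$ is nevertheless achievable on almost all inputs. Let $\mathbb{F}$ be the field with $1024$ elements and $n=4ut$. Regard $X,Y,R,S$ as vectors in $\mathbb{F}^n$, and $W$ as a tuple of $n$ affine functions $W_i:\mathbb{F}\to\mathbb{F}$. For a \emph{shift} $d\in\mathbb{F}^n$ known to all nodes, the \emph{standard code} sends
\begin{align*}
A_i&=W_i(X_i)+R_i,&D_i(z)&=W_i(z)+(z-X_i)(z-Y_i-d_i),\\
B_i&=W_i(Y_i+d_i)+S_i,&P_i&=\text{the multiset }\{X_i,Y_i+d_i\}.
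\end{align*}
The monic quadratic $D_i$ takes $20$ bits. Four multisets fit in $77$ bits, since $524800^4<2^{77}$. The remaining $n/2$ bits of $A$ carry a binary linear hash of the vector of slopes of $W$, chosen with no nonzero kernel word of weight at most $n/40$. A random hash has this property with positive probability, because there are at most $2^{n(h(1/40)+1/4)}<2^{n/2}$ such words, where $h$ is the binary entropy.

The side demands always hold. Call $(X,Y)$ \emph{bad} for $d$ if $X_i=Y_i+d_i$ for more than $n/40$ indices. If the pair is not bad, the critical demand holds too: two distinct points determine $W_i$, and the hash supplies the missing slopes. When $d$ or $X$ is uniform, the probability of being bad is at most
\begin{equation}
(1+15/1024)^n\,16^{-n/40}\le2^{-n/16}=k^{-u/4}.\label{eq:bad}
\end{equation}

\begin{lem}\label{lem:list}
Suppose that a random subset of a set of at most $k^L$ points contains each point with probability at most $k^{-3}$. Then there are $k^2$ outcomes such that no point belongs to more than $L$ of them.
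\end{lem}

\begin{proof}
Independent outcomes fail with probability at most $k^L(k^2k^{-3})^{L+1}<1$.
\end{proof}

In particular, at scale $12$ there are shifts $d^1,\ldots,d^{k^2}$ such that each pair $(X,Y)$ is bad for at most $960$ of them.

\subsection{Registers and Finite Models}

A \emph{register} is a pair of messages $(X,Y)$. Fix an integer $L$. A \emph{handle} is a register together with an index in $[L]$. Let $\mathcal{U}_i$ be the set of pairs consisting of a value of register $i$ and an index. These pairs will name the elements of a finite structure.

An \emph{atom} is a Boolean symbol with an attached set of items, its \emph{context}. An \emph{interpretation} assigns to each atom a Boolean function of the value of its context. A \emph{clause} is any Boolean formula in the atoms that is required to be true. A \emph{requirement} consists of a formula, a target register, and a set of other registers, which together contain the contexts of the formula. An interpretation \emph{meets} it if, for every value of the other registers, some value of the target makes the formula true.

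\begin{lem}\label{lem:model}
Let $\varphi$ be a first-order sentence in a relational signature. On any sufficiently large set of registers, introduce an atom $\mathsf{R}(h_1,\ldots,h_j)$ for each relation symbol $\mathsf{R}$ (including equality and some auxiliary symbols) and each tuple of handles in distinct registers. Its context is those registers. One can construct clauses and requirements with the following properties.
\begin{enumerate}
\item Given a finite model $\mathcal{M}$ of $\varphi$ and any maps $\mathcal{U}_i\to\mathcal{M}$, the induced interpretation always satisfies the clauses. For each requirement and each value of its other registers, there is a \emph{witness} $w\in\mathcal{M}$ such that the formula is true whenever a handle of the target names $w$.
\item An interpretation that always satisfies the clauses and meets the requirements is induced by a finite model $\mathcal{M}$ of $\varphi$ and surjections $\mathcal{U}_i\to\mathcal{M}$.
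\end{enumerate}
\end{lem}

\begin{proof}
By introducing symbols for subformulas, assume that $\varphi$ is a conjunction of universal sentences and sentences $\forall\bar{x}\exists y\,\mathsf{R}(\bar{x},y)$, with no variable repeated in an atomic formula. Take at least three registers, and more than any arity or number of variables.

The clauses are the instances of the universal sentences on handles in distinct registers, together with the following. Equality is symmetric, and transitive on three distinct registers. An atom is unchanged when one of its handles is replaced by an equal handle in a register that the atom does not use. The requirements are the formulas $\bigvee_{l\in[L]}\mathsf{R}(\bar{h},(i,l))$ with target $i$, for the sentences of the second kind and for $\forall x\exists y\,(x=y)$. The first property is immediate.

For the second, join elements of different sets $\mathcal{U}_i$ when their equality atom is true. Each element has a neighbor in every other set. Suppose that $z,z'\in\mathcal{U}_i$ have a common neighbor in $\mathcal{U}_j$. By transitivity they have the same neighbors in every third set. Using one of these, they also have the same neighbors in $\mathcal{U}_j$. Hence every connected component meets every $\mathcal{U}_i$, and any two of its elements in different sets are joined. Let $\mathcal{M}$ be the set of components.

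Two tuples in distinct registers that represent the same tuple of components can be transformed into each other by the replacements above. Indeed, place the entries one at a time, first moving any occupant of the desired register to an unused register. So the relations are well defined on $\mathcal{M}$, and the clauses and requirements give $\mathcal{M}\models\varphi$.
\end{proof}

\subsection{Meter}\label{sec:meter}

A \emph{meter} is attached to a list of unit messages $x$, a list of unit signals $e$, and a list of formulas $f$ called \emph{flags}. It checks that $t$ bits of each signal are computed from $r(t)t$ bits of each message and then masked by a pad.

Consider finite structures with unary relations $\mathsf{I},\mathsf{J},\mathsf{Dst}_f$, binary relations $\mathsf{Bit},\mathsf{Src}_x,\mathsf{Dst}_e$ and a ternary relation $\mathsf{Nand}$, such that:
\begin{enumerate}
\item $t=|\mathsf{J}|\ge1$ and $|\mathsf{I}|\le r(t)t$.
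\item Every subset of $\mathsf{J}$ is the \emph{pad} $\{j\in\mathsf{J}:\mathsf{Bit}(z,j)\}$ of some element $z$.
\item In some ordering of the elements, every $z$ satisfies $\mathsf{Src}_x(z,i)$ for some $x$ and some $i\in\mathsf{I}$, or $\mathsf{Nand}(z,z',z'')$ for some earlier $z',z''$.
\item For each $e$ and $j\in\mathsf{J}$, some $z$ satisfies $\mathsf{Dst}_e(z,j)$. For each $f$, some $z$ satisfies $\mathsf{Dst}_f(z)$.
\end{enumerate}
The last two conditions say that the elements are the wires of a circuit. This class of structures is in NP. By Fagin's theorem \cite{fagin}, every isomorphism-closed class in NP is the class of reducts of the finite models of a first-order sentence, which can be found effectively. Apply Lemma \ref{lem:model} to that sentence, and call the resulting clauses and requirements \emph{structural}. Designate $N_0$ registers as \emph{pad registers}, and the others, at least three, as \emph{working registers}.

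For each handle $z$ of a working register, the meter has atoms $\mathsf{In}_x(z)$, $\mathsf{Out}_e(z)$ and $\mathsf{Val}(z)$. Their contexts consist of that register and, respectively, $x$, $e$, and all messages of the meter. Let $\pi$ be a handle of a pad register. The \emph{meter clauses for $\pi$} say that each of these predicates agrees on equal handles, and that, for handles in distinct working registers,
\begin{align*}
\mathsf{Src}_x(z,i)&\Rightarrow\mathsf{Val}(z)=\mathsf{In}_x(i),&
\mathsf{Nand}(z,z',z'')&\Rightarrow\mathsf{Val}(z)=\neg(\mathsf{Val}(z')\wedge\mathsf{Val}(z'')),\\
\mathsf{Dst}_f(z)&\Rightarrow f=\mathsf{Val}(z),&
\mathsf{Dst}_e(z,j)&\Rightarrow\mathsf{Out}_e(j)=\mathsf{Val}(z)\oplus\mathsf{Bit}(\pi,j).
\end{align*}
The nodes of a metered gate see the pad registers, but not the working registers.

In the intended scheme, a restricted unit message has $|\mathsf{I}|=\lfloor r(t)t\rfloor$ bits and a unit signal has $t$ bits. The atoms $\mathsf{In}_x$ and $\mathsf{Out}_e$ report these bits. The metered gates use standard codes, and add to each unit signal the pad of the element named by $\pi$. The standard codes and the tests for bad pairs have circuits of size polynomial in $t$. So for large $t$ there is a model with exactly $k=2^t$ elements containing a circuit for the unmasked signals and the flags. With $\mathsf{Val}$ reporting its wires, all meter clauses hold.

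For an arbitrary scheme we have the following. A \emph{box} is a product of classes, one from a given partition of each unit message alphabet.

\begin{lem}\label{lem:meter}
Suppose that $N\le N_0$ interpretations always satisfy the structural clauses and meet the structural requirements. Let $t_1,\ldots,t_N$ be the sizes of $\mathsf{J}$ in their models, $t=\sum t_\nu$ and $m=\sum r(t_\nu)t_\nu$. Then there are handles $\pi_1,\ldots,\pi_N$ and a nonempty set $\mathcal{P}$ of values of the pad registers with the following property.

Take any meter, and fix all messages other than its own and the registers. Call a value of its messages \emph{regular} for $p\in\mathcal{P}$ if, for each $\nu$, interpretation $\nu$ satisfies the meter clauses for $\pi_\nu$ at all values of the working registers. Then each unit message alphabet has a partition into at most $2^m$ classes such that, on the regular points of any box:
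\begin{enumerate}
\item each flag is constant in each interpretation;
\item for at least three quarters of all $p\in\mathcal{P}$, every unit signal takes $O(k_22^{-t})$ values.
\end{enumerate}
\end{lem}

\begin{proof}
By surjectivity, some handle $\pi_\nu$ of pad register $\nu$ produces at least $2^{t_\nu}/L$ pads in model $\nu$. Choose one value of the register for each of these pads, fix the unused pad registers, and let $\mathcal{P}$ be the product. Then $|\mathcal{P}|\ge2^t/L^N$.

In each model, fix a name for every element in one working register. Evaluating $\mathsf{In}_x$ on the names of $\mathsf{I}$ in all $N$ interpretations assigns a string of at most $m$ bits to each value of $x$. These strings define the classes. Similarly, $\mathsf{Out}_e$ assigns a string of $t$ bits to each value of $e$.

By induction along the circuit, the box determines $\mathsf{Val}$ at all its regular points, independently of $p$. Hence it determines the flags, and the string of $e$ is a fixed string plus the pads. So different $p\in\mathcal{P}$ give disjoint sets of values of $e$. These sets have average size at most $k_2/|\mathcal{P}|$. Markov's inequality and a union bound over $e$ finish the proof.
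\end{proof}

\section{Partially Fixed-Size Networks}

We now prove Proposition \ref{prop:main} in the zero-error setting, for any $\epsilon_0<1/320$. There are three binary messages $M_0,M_1,U$.

\subsection{Switches and Modes}

For each atom we use the conditional switch of \cite{li21}. It has binary signals $Z_0,Z_1,Z_2$, whose view is $M_0,M_1$ and the context. Given the context, any two of them must determine $(M_0,M_1)$, and $Z_2$ together with either message must determine the other. No context will depend on $M_0$ or $M_1$.

At each value of the context, the three signals are pairwise independent balanced functions of two bits. Thus, up to complementation, $Z_2=M_0\oplus M_1$, $Z_\theta=M_0$ and $Z_{1-\theta}=M_1$ for some \emph{state} $\theta\in\{0,1\}$. The states form an interpretation, and every interpretation can be realized. To enforce that atom $i$ equals $b_i$ for at least one $i$, demand $M_0$ from the contexts and the output $Z_{b_i}$ of each switch $i$. By conjunctive normal form, we can enforce any clause.

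We also need to read a binary signal. Let $V$ be either $U$, or a binary signal whose view is $U$ and a list $C$ of default-size messages. Take a switch with context $V$. Following the tristate buffer of \cite{li21}, add ternary signals $G_i$ with view $(V,Z_i)$ for $i=0,1$, and demands
\[
(C,G_0)\to U,\qquad(C,G_1)\to U,\qquad(C,G_0,G_1)\to M_0.
\]
Fix $C$. Then $V$ must be a bijective function of $U$. Each $G_i$ has disjoint ranges for the two values of $V$, so it is constant for one of them. But $G_{\theta(V)}$ cannot be constant, since $M_0$ is decoded. Hence $\theta$ is a bijective function of $V$. Conversely, if $V=U\oplus\mu(C)$ for some function $\mu$, the demands are met by $\theta=V$, with $G_i=Z_i$ when $V=i$ and $G_i=2$ otherwise.

A chord gate \emph{with a mode} has ten such signals $V_1,\ldots,V_{10}$. They are seen, together with $U$, by all nodes of the gate. The \emph{mode} is the integer whose bits are the formulas $\theta(V_j)\oplus\theta(U)$, each state being that of the corresponding switch. For $U=0$, the mode is an injective function of $(V_1,\ldots,V_{10})$.

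\subsection{The Construction}

Take $L=960$, and registers whose two messages have the lengths of $X,Y$ at scale $12$. Enforce the structural clauses. For each requirement, add a chord gate of scale $12$ with a mode. Its pair $(X,Y)$ is the target register, and its messages $W,R,S$ are new. Its nodes see the other registers of the requirement, and $C$ consists of all registers of the requirement. Enforce the clause that a nonzero mode implies the formula of the requirement.

Finally, add one chord gate of scale $12$ on new messages, with a mode for which $C=(X,Y)$. For each handle $\pi$ of the first pad register, take a copy of this gate and attach a meter to the units of its five messages and four signals. The flags are the bits of the mode. Enforce the meter clauses for $\pi$.

To prove (a), take the model of Section \ref{sec:meter} with universe $[k]$. Let the handles of a register name all $w\in[k]$ such that its value is bad for $d^w$; spare handles name arbitrary elements. The gate of a requirement with witness $w$ uses mode $0$ and shift $d^w$, unless $(X,Y)$ is bad for $d^w$. In that case a handle names $w$, so a nonzero mode is allowed. The gate then uses mode $j$ and shift $d^j$, for the least $j\in[961]$ such that $(X,Y)$ is not bad for $d^j$. The metered gates always use this last rule. All demands are met.

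To prove (b), fix $U=0$, a requirement, and a value of its other registers. If the signals $V_j$ of its gate were constant, Lemma \ref{lem:chord} with $\Lambda=1$ would give $k_1^{320}\le k_2^{319}$, contrary to assumption. So the mode is nonzero for some $(X,Y)$, and the requirement is met.

Apply Lemma \ref{lem:meter} with $N=1$, and consider the meter for $\pi_1$. Every point is regular. Take the box formed by the largest classes, and a value $p$ as in the second conclusion of the lemma. Since each signal takes at least one value, $t\le\log k_2+O(1)$. The mode is constant on the box, so Lemma \ref{lem:chord} applies to the uniform distribution there. It gives \eqref{eq:main}.

\section{Ordinary Networks}

Without fixed sizes, a mode can no longer be limited to a few bits. We replace it by a \emph{bypass}, which helps the critical decoder when an atom is true. A switch now has a real value in $[0,1]$, and we will show that this value is either close to $0$ or at least
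\[
c=1/N_0.
\]

\subsection{Choosing the Size of the Bypass}\label{sec:const}

We need a gate that rarely uses its bypass, but must use nearly all of it on some input. For $\sigma>0$, call a choice of encoders for the chord gate of scale $1$ \emph{$\sigma$-good} if the following holds for some integer $\kappa\ge2$. A message of length $\ell$ has $\kappa^\ell$ values, a signal of length $\ell$ has at most $\kappa^{(1+\sigma)\ell}$ values, the side demands always hold, and
\[
\mathbb{E}\log\Lambda(X,Y)\le\sigma\log\kappa,
\]
where $\Lambda(x,y)$ is the size of the largest list with $(X,Y)=(x,y)$.

Let $\beta(\sigma)$ be the infimum of $\max_{x,y}\log_\kappa\Lambda(x,y)$ over $\sigma$-good encoders. The standard code shows that these exist, and Lemma \ref{lem:chord} gives $\beta(\sigma)\ge1-319\sigma$. So, as $\sigma\downarrow0$, the number $\beta(\sigma)$ increases to some $\beta\in[1,80]$. Fix $\sigma\le1$ and integers $a,b$ with
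\[
\beta(\sigma)\ge(1-c/4)\beta,\qquad a\ge\max\{8/\sigma,\,24/c\},\qquad b=\lceil a\beta\rceil+2.
\]

Fix also $(1/a)$-good encoders with $\Lambda\le\kappa^{\beta+1/a}$. For large $K$, use $\lceil a\log K/\log\kappa\rceil$ copies of them in parallel. This \emph{product code} accommodates message units of size $K^a$ and signal units of size $K^{a+2}$, and its lists have at most $K^b$ elements. A shift of the product code translates $X$ and $Y$ cyclically in each copy. Call $(X,Y)$ bad for a shift if it has a list of more than $K^2$ elements.

Under a uniform shift, the logarithm of the largest list size is a sum of $O(\log K)$ independent bounded terms, with mean at most $\log K+O(1)$. By Hoeffding's inequality, a pair is bad with probability at most $K^{-\gamma}$, for some fixed $\gamma>0$ and all large $K$. Put
\[
u=\lceil3/\gamma\rceil,\qquad K=k^u,\qquad L=80au,\qquad T=b(L+1).
\]
Note that $L\ge960$. For large $k$, Lemma \ref{lem:list} gives shifts indexed by $[k]\times[T]$ such that each pair is bad for at most $L$ of them. The numbers $a,b,u,L,T$ are absolute constants. We choose $\epsilon_0$ after them.

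\subsection{The Construction}

There are $N_0$ \emph{groups}, built in order. Each has the following messages:
\begin{itemize}
\item its own registers, and one triple $(W,R,S)$, with the lengths of scale $au$;
\item the five messages of a chord gate of scale $12$;
\item the five messages of a chord gate of scale $s$, denoted jointly by $\omega_g$ in group $g$.
\end{itemize}
Messages of the first two kinds are \emph{small}. The number of variables needed to express the four conditions of Section \ref{sec:meter} does not depend on $s$. Indeed, only the first two conditions need Fagin's theorem, and the others use three variables and a linear order. We can therefore choose a multiple $s$ of $5$ that is at least $100$ times the total length of all small messages. Let $E=s/5$. Each group has its own structural atoms, clauses and requirements, and the following gates.

\emph{Witness gates.} For each requirement and each $\tau\in[T]$, add an atom $O_\tau$ whose context is the registers of the requirement. Add a chord gate on the target register and the triple $(W,R,S)$, with the signal lengths of scale $(a+2)u$. Its nodes see the other registers of the requirement. Its critical decoder gets an extra signal of length $2u$, whose view is all these messages, and a bypass of length $bu$ controlled by $O_\tau$. Add the clauses that $O_\tau$ implies the formula of the requirement, and that at most $L$ of the $O_\tau$ are true.

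\emph{Meters.} A \emph{selector} is a function from truth assignments to the atoms of all earlier groups, to handles of the pad registers of the present group. For each selector, add one chord gate on $\omega_g$, and $N_0L+1$ chord gates on the messages of scale $12$. Their nodes see the pad registers and all messages of earlier groups. Each small gate has a bypass of length $960$, controlled by a new atom whose context is the small pair $(X,Y)$. Add the clause that at most $L$ of these atoms are true. Attach one meter to all units of the messages and of the signals $A,B,D,P$ of these gates, with the new atoms as flags. For each assignment $\alpha$ to the earlier atoms, add the clause that $\alpha$ implies the meter clauses for the handle selected at $\alpha$.

Call a truth assignment to all atoms \emph{admissible} if it satisfies all clauses. It remains to realize the atoms and the bypasses.

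\emph{Switches.} The context of a Boolean function $f$ of the atoms is the union of the contexts of the atoms on which it depends. For every such $f$, add $240s+1$ switches. A switch has two new unit messages $Q^0,Q^1$, its \emph{keys}, and a unit signal $Z$ whose view is the keys and the context. The last switch is the \emph{reference switch} of $f$.

\emph{Threshold checkers.} Take $j\le3$ distinct switches, belonging to functions $f_1,\ldots,f_j$, and bits $b_1,\ldots,b_j$. Suppose that at least $h\ge1$ of the equations $f_i=b_i$ hold in every admissible assignment. For every such choice, add a message $M$ of length $h$ and unit signals $F_i$ with view $(M,Q_i^{b_i})$. Demand $(F_i,M)\to Q_i^{b_i}$, and demand $M$ from the contexts and all $Z_i,F_i$.

\emph{Bypasses.} A bypass of length $\ell$ controlled by $O$ uses $\ell$ switches of $O$. For each there is a unit signal $F_i$, whose view is $Q_i^1$ and all messages used by the gate. Demand $Q_i^1$ from $F_i$ and the rest of its view. The critical decoder sees all $F_i$ and $Z_i$.

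\emph{Gap checkers.} For each $f$, use the keys $Q^0$ of its first $240s$ switches as the unit messages of a chord gate of scale $s$. For each unit signal $e$ of this gate, add a unit message $M_e$, its \emph{mask}, which is seen by all nodes of the gate. Let $Q$ be the key $Q^1$ of the reference switch, and add a unit signal $F_e$ with view $(M_e,Q)$. Demand $(F_e,M_e)\to Q$. Demand $M_e$ from $e$, $F_e$, the context of $f$ and the outputs of all switches of $f$.

\subsection{The Intended Scheme}

Every group uses the model of Section \ref{sec:meter} with universe $[k]$. The handles of a register name all $w$ such that its value is bad for some shift $(w,\tau)$. Witness gate $\tau$ uses the product code with shift $(w,\tau)$, where $w$ is the witness. The atom $O_\tau$ is true when $(X,Y)$ is bad for this shift. The position of $W$ in its list is sent through the bypass if $O_\tau$ is true, and through the extra signal otherwise.

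The $j$th small gate of a meter uses the standard code with shift $d^j$. Its flag is true when the pair is bad, and its bypass carries $W$. All gates of scale $s$ use the standard code with shift $0$. With pads added as in Section \ref{sec:meter}, the atoms always form an admissible assignment.

Each switch sends $Z=Q^f$. Each signal $F$ is the sum of its key and a payload, so the payload can be read when the switch reveals that key. In a threshold checker the payloads form a repetition code, a parity-check code or the identity code, so that any $h$ of them determine $M$. In a gap checker, $M_e$ is added to $e$ and is also the payload of $F_e$. If $f$ is true, $M_e$ is read from $F_e$. If $f$ is false, the messages of the gate are revealed, and $M_e$ is read from $e$.

Only the critical demands of scale $s$ can fail. By \eqref{eq:bad}, the error probability is $O(k^{-s/4})=o(k^{-E})$. To restrict the messages, fix all but $\lfloor r(t)t\rfloor$ bits of each unit at random. Some choice does not increase the probability of a bad pair in these gates, and we build that choice into the circuit of the model. This proves (a).

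\subsection{The Values of the Switches}

Fix a scheme as in (b). From now on, entropies and logarithms of list sizes are divided by $\log k_2$. We write $\delta$ for any quantity whose absolute value is at most an \emph{absolute} constant times $\epsilon_0$ once $k_2$ is large. How large $k_2$ must be may depend on the network.

A \emph{setting} of groups $1,\ldots,g$ is a value of all their messages. It is \emph{reliable} if
\[
\mathbb{P}(\text{error}\mid\omega_1,\ldots,\omega_g)\le k_2^{-E+gs/(100N_0)}.
\]
This does not depend on the small messages. Conditionally on a reliable setting, small messages included, the error probability is at most $k_2^{-E+s/50}\le k_2^{-s/6}$. In particular, any demand whose success is determined by the setting is met. By Markov's inequality, a reliable setting of the first $g-1$ groups becomes unreliable for at most a fraction
\begin{equation}
k_2^{-s/(100N_0)}\label{eq:unreliable}
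\end{equation}
of the values of $\omega_g$.

Consider a switch and any value of its context. The integer $\lfloor-\log\mathbb{P}(Q^0|Z)\rfloor$ takes $O(\log k_2)$ values. Let $\lambda$ be a most likely one, and let $\mathcal{E}$ be the event that it occurs. Define
\[
v^i=1-H(Q^i\mid Z,\mathcal{E})\in[0,1],\qquad i=0,1.
\]
These numbers depend only on the value of the context. Since $H(Q^0,Q^1\mid\mathcal{E})=2+\delta$ and $H(Z\mid\mathcal{E})\le1$, we have $v^0+v^1\le1+\delta$. On $\mathcal{E}$,
\[
2^{-\lambda-1}\le\mathbb{P}(Q^0\mid Z,\mathcal{E})\le2^{-\lambda}/\mathbb{P}(\mathcal{E}\mid Z).
\]
Moreover $\mathbb{E}[\log\mathbb{P}(\mathcal{E}\mid Z)\mid\mathcal{E}]\ge\log\mathbb{P}(\mathcal{E})$, by nonnegativity of relative entropy. The upper bound thus gives $\lambda/\log k_2\le1-v^0+o(1)$. The lower bound then gives
\begin{equation}
\mathbb{P}(Q^0\mid Z,\mathcal{E})\ge k_2^{-(1-v^0)-o(1)}\quad\text{on }\mathcal{E}.\label{eq:flat}
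\end{equation}

Now fix a reliable setting, and consider only functions of the atoms of its groups. Condition on the events $\mathcal{E}$ of their switches. Different switches remain independent, and the error probability is at most $k_2^{-s/6+o(1)}$. For a threshold checker, write $\mathbf{F}$ and $\mathbf{Z}$ for its tuples of signals. Fano's inequality gives
\begin{equation}
h+\delta\le I(M;\mathbf{F}\mid\mathbf{Z})\le j-H(\mathbf{F}\mid M,\mathbf{Z})\le j-\sum_iH(Q_i^{b_i}\mid Z_i)+o(1)=\sum_iv_i^{b_i}+o(1).\label{eq:threshold}
\end{equation}

Let $v(f)$ be the number $v^1$ of the reference switch of $f$. Apply \eqref{eq:threshold} to two switches of $f$ with opposite bits, and use $v^0+v^1\le1+\delta$. This shows that every switch of $f$ has $v^1=v(f)+\delta$ and $v^0=1-v(f)+\delta$. If $f$ and $f'$ are disjoint, then at least two of $\neg f,\neg f',f\vee f'$ are true, and at least one of $f,f',\neg(f\vee f')$ is true. Hence
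\begin{equation}
v(f\vee f')=v(f)+v(f')+\delta.\label{eq:add}
\end{equation}
Also $v(f)=1+\delta$ if $f$ is true in all admissible assignments.

\begin{lem}\label{lem:gap}
In a reliable setting, $v(f)<c$ implies $v(f)\le\delta$.
\end{lem}

\begin{proof}
Write $v=v(f)$. Let $\Xi$ consist of the outputs of the switches of $f$ and the masks of its gap checker. Given $\Xi$, the unit messages of the gate are independent of one another and of $Q$. Each has conditional entropy $v+\delta$. The demand for $M_e$, conditioned on the rest of $\Xi$, gives
\[
1+\delta\le2-H(e,F_e\mid\Xi)\le2-H(e\mid\Xi)-H(Q\mid\Xi)+o(1).
\]
So $H(e\mid\Xi)\le v+\delta$ for every unit signal $e$.

By \eqref{eq:flat}, every point in the conditional support of the messages has conditional probability at least $k_2^{-240s(v+\delta)}$. The probability that this support contains a point where the gate errs is therefore at most
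\[
k_2^{240s(v+\delta)-s/6+o(1)}.
\]
This tends to $0$ for small $\epsilon_0$, since $240c<1/6$. Apply Lemma \ref{lem:chord} with $\Lambda=1$ at all other values of $\Xi$, and average. We obtain $320v\le319v+\delta$.
\end{proof}

Call $f$ \emph{null} if $v(f)<c$. By \eqref{eq:add} and Lemma \ref{lem:gap}, the disjunction of two null functions is null, as is any function that implies a null function. By induction, \emph{every} finite disjunction of null functions is null. This is why errors do not accumulate, and why $\epsilon_0$ does not depend on the network.

Call a truth assignment to the atoms under consideration \emph{live} if its indicator is not null. A function is null exactly when it is false on all live assignments. So live assignments exist and satisfy the clauses. There are at most $N_0$ of them, since $N_0+1$ would have a disjunction of value greater than $1$. It follows that
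\begin{equation}
v(f)=\sum_{\alpha\text{ live},\ f(\alpha)=1}v(\alpha)+\delta.\label{eq:live}
\end{equation}

Finally, consider a gate with a bypass of length $\ell$ controlled by $O$, and an extra signal of length $\ell'$ (possibly $0$). Let $W$ be uniform on one of its lists. This preserves reliability and does not change the context of $O$. The calculation in \eqref{eq:threshold}, with $W$ in place of $M$, gives
\begin{equation}
\log\Lambda(X,Y)\le\ell'+\ell\,(v(O)+\delta).\label{eq:bypass}
\end{equation}

\subsection{Extracting the Models and Reading the Meter}

We fix the groups one at a time. Suppose that the groups before $g$ have a reliable setting. Under any reliable extension to group $g$, every live assignment has a live extension. If some reliable extension increases the number of live assignments, fix it and continue. This number starts at $1$ and never exceeds $N_0$, so the process stops at some $g\le N_0$.

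Let $\alpha_1,\ldots,\alpha_N$ be the live assignments of the groups before $g$. Under every reliable extension to group $g$, each $\alpha_\nu$ has exactly one live extension. Define interpretation $\nu$ by making an atom $O$ of group $g$ true when $v(\alpha_\nu\wedge O)\ge c$. As the earlier groups are fixed, this depends only on the context of $O$. In each reliable setting it is the unique live extension of $\alpha_\nu$, so it satisfies the clauses. In particular, the structural clauses hold for all values of the registers.

We claim that all $N$ interpretations meet the requirements. Fix a reliable $\omega_g$, a requirement, and a value of its other registers. By \eqref{eq:live}, we have $\sum_\tau v(O_\tau)\le L+1$ at every $(X,Y)$. So for some $\tau$ the mean of $v(O_\tau)$ is at most $1/b$. By \eqref{eq:bypass}, this gate has $\mathbb{E}\log\Lambda\le4u$. Its side demands always hold. Since $a\ge8/\sigma$, its encoders are $\sigma$-good with $\kappa=k_1^{au}$ when $\epsilon_0$ is small. By the definition of $\beta(\sigma)$ and \eqref{eq:bypass}, some $(X,Y)$ satisfies
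\[
2+b\,(v(O_\tau)+\delta)\ge(1-\epsilon_0)(1-c/4)\,a\beta.
\]
For small $\epsilon_0$, this gives
\[
v(O_\tau)\ge\frac{(1-c/4)a\beta-3}{a\beta+3}\ge1-c/2.
\]
Thus $\neg O_\tau$ is null. So $O_\tau$, and with it the formula of the requirement, is true at this $(X,Y)$ in every interpretation. This proves the claim.

Apply Lemma \ref{lem:meter}, and take the meter of a selector that sends each $\alpha_\nu$ to $\pi_\nu$. Every reliable point is regular for all $p\in\mathcal{P}$. As before, this gives $t\le\log k_2+O(1)$. We may assume $\log k_1\ge m$, since otherwise \eqref{eq:main} is immediate. We use the meter twice.

First we use the small gates. Fix a reliable $\omega_g$, take the largest classes of the small messages, and take $p$ as in Lemma \ref{lem:meter}. At most $L$ flags are true on this box in each interpretation. So one of the $N_0L+1$ flags is false in all of them, and is null throughout the box. Lemma \ref{lem:chord} and \eqref{eq:bypass} for its gate give
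\[
320(\log k_1-m)\le319(\log k_2-t)+\delta\log k_2.
\]
Since $m\le t$, we have $\log k_2-t\le\log k_1-m+\epsilon_0\log k_2$. Therefore
\begin{equation}
\log k_1-m\le\delta\log k_2.\label{eq:small}
\end{equation}

Then we use the large gate to remove the error term. Fix the small messages of the meter, and choose $\omega_g$ and $p\in\mathcal{P}$ uniformly at random. Let $n_0=\lceil k_12^{-m}/(960s)\rceil$. With probability at least $3/4$, the classes of all $240s$ units of $\omega_g$ have at least $n_0$ elements. With probability at least $3/4$, the value $p$ satisfies the second conclusion of Lemma \ref{lem:meter} for their box.

From each class choose a uniform subset of size $n_0$, or the whole class if it is smaller. A uniform point in the product of these subsets is uniformly distributed overall. By \eqref{eq:unreliable} and \eqref{eq:small}, the product contains an unreliable point with probability at most
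\[
n_0^{240s}\,k_2^{-s/(100N_0)}=o(1),
\]
provided that $\epsilon_0$ is small. Hence there are a value $p$ and a product of sets of size $n_0$ on which the large gate makes no errors and each unit signal takes $O(k_22^{-t})$ values. Lemma \ref{lem:chord} with $\Lambda=1$ gives
\[
320\log n_0\le319(\log k_2-t)+O(1),
\]
which is \eqref{eq:main}. All conditions imposed on $\epsilon_0$ involved only absolute constants. This completes the proof of Proposition \ref{prop:main}.

\section{Future Work}

By rescaling, Theorem \ref{thm:gap} rules out approximation within any additive constant. The multiplicative gap is small, because the chord gate gains only a factor $320/319$ from its failures. We expect that this is a limitation of the gate.

\begin{conjecture}
In both settings, approximating the capacity within any constant factor is $\Pi_2$-hard.
\end{conjecture}

Our ordinary networks have many sources and receivers. It would be interesting to find the smallest multi-terminal system whose reliability function is not the limit of a computable sequence.

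\end{document}
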